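\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\title[Fano manifolds, torsion, and addition chains]{Fano manifolds, torsion in cohomology,\\ and addition chains}
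\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite abelian group $A$ is a direct summand of an integral cohomology group, and of a Chow group, of a complex Fano manifold. The manifold is a complete intersection in a product of projective spaces, of dimension at most $4+30\log_2|A|$. For every prime $p$ we also construct a Fano manifold with a non-algebraic $p$-torsion class of even degree. The examples are rational, so they do not decide whether odd torsion occurs in degree three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $V$ is a complex vector space of dimension $a+1\ge 3$. We write $\PP=\PP(V)$ and $\PP^*=\PP(V^*)$.

How much torsion can the cohomology of a Fano manifold have? In dimension at most three it has none. Beauville asked whether $H^3$ is torsion-free in every dimension, and Ottem and Rennemo answered with examples where $H^3=\ZZ/2$ (\cite{OR23}). The Fano manifolds built from Enriques surfaces by Kuznetsov and by Tufo have $2$-torsion in higher degrees (\cite{Kuz19,Tuf26}). We know of no example in the literature with torsion of odd order. We prove that, when the degree is allowed to vary, every finite abelian group occurs.

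The simplest case involves two general maps $F_0,F_1:V\to V$, homogeneous of degree $m$, and the following three varieties.
\begin{itemize}
\item The cone $\widehat{\bY}\subset V\times V$ is defined by $F_0(x_0)=F_1(x_1)$.
\item The variety $\bY\subset\PP\times\PP$ is the locus where $F_0(x_0)$ and $F_1(x_1)$ are proportional.
\item The variety $\bX\subset \PP\times\PP\times\PP^*$ parametrizes pairs $(x_0,x_1)$ together with a hyperplane containing $F_0(x_0)$ and $F_1(x_1)$.
\end{itemize}
The variety $\bY$ is the quotient of the highly connected space $\widehat{\bY}\setminus\{0\}$ by a free action of $\CC^*\times\mu_m$, so it has $m$-torsion. It is also the locus over which the fibers of $\bX\to\PP\times\PP$ jump, so its cohomology is a summand of that of $\bX$. Finally, $\bX$ has only two equations, and it is Fano as soon as $a\ge m$.

\subsection{Main results}

In the example above the dimension grows linearly in $m$. By breaking $F_0$ and $F_1$ into quadratic steps we make it logarithmic.

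\begin{theo}\label{thm:main}
Let $A$ be a nonzero finite abelian group. There is a rational Fano manifold $\bX$ of even dimension $n\le 4+30\log_2|A|$ such that $A$ is a direct summand of each of the groups
\[
H^{n-2}(\bX,\ZZ),\qquad H^{n+3}(\bX,\ZZ),\qquad \CH^{n/2-1}(\bX).
\]
The manifold $\bX$ is a complete intersection in a product of copies of $\PP^4$.
\end{theo}

Fano manifolds of dimension $n$ form a bounded family (\cite{KMM92}), so only finitely many primes divide the order of their torsion. Theorem \ref{thm:main}, together with products with projective spaces, shows that the largest such prime grows at least exponentially in $n$.

If one does not restrict the dimension, the Picard number can be kept equal to three, and all of the torsion can be computed.

\begin{theo}\label{thm:three}
Let $a\ge m\ge 2$, and let $\bX_{m,a}\subset(\PP^a)^3$ be the intersection of two general divisors of multidegrees $(m,0,1)$ and $(0,m,1)$. It is a rational Fano manifold of dimension $3a-2$, of Picard number three if $a\ge3$. For $1\le k\le a/2$,
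\[
\Tors H^{2a-2+2k}(\bX_{m,a},\ZZ)\cong \Tors H^{4a-1-2k}(\bX_{m,a},\ZZ)\cong(\ZZ/m)^k,
\]
and the other cohomology groups are torsion-free.
\end{theo}

So every finite abelian group embeds in the cohomology of a Fano manifold of Picard number three. The smallest of these examples with odd torsion is the sevenfold $\bX_{3,3}$, which has $\Tors H^6=\ZZ/3$.

\subsection{Non-algebraic torsion classes}

The first counterexamples to the integral Hodge conjecture, due to Atiyah and Hirzebruch, are torsion classes on Godeaux--Serre varieties (\cite{AH62,Ser58}). They come from the fundamental group. Although Fano manifolds are simply connected, the same obstruction appears on them at every prime.

\begin{theo}\label{thm:hodge}
For every prime $p$ there is a rational Fano manifold with an integral cohomology class of even degree and order $p$ which is not algebraic. The class remains non-algebraic on every smooth projective variety homeomorphic to this manifold.
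\end{theo}

\subsection{Fano hosts}

A Fano manifold $X$ is a \emph{Fano host} of $Y$ if there is a fully faithful functor $D^b(Y)\to D^b(X)$. Bondal asked whether every smooth projective variety has one. Our manifolds are Fano hosts of certain varieties of Godeaux--Serre type (Theorem \ref{thm:host}).

The passage from $\bY$ to $\bX$ is the Cayley trick. Its categorical form is due to Orlov (\cite{Orl06}); see \cite{JL22,Jia23} for extensions and for Chow groups. Kiem, Kim, Lee and Lee used it to find Fano hosts of complete intersections (\cite{KKLL17}). For Godeaux surfaces, Kiem and Lee obtained hosts which are orbifolds (\cite{KL15}). The closest precedents for our construction are \cite{Kuz19,Tuf26}: when $m=a=2$, the variety $\bY$ above is an Enriques surface. The study of fiber products over $\PP$ through their affine cones follows Deligne's approach to the connectedness theorem (see \cite{FL81}). Our contribution is to combine these fiber products with the Cayley trick, and to apply the trick separately at each step of an addition chain.

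\subsection{Torsion in a fixed degree}

The group $\Tors H^3$ is a birational invariant (\cite{AM72}), so it vanishes for all of our examples. In particular we do not settle whether the result of Ottem and Rennemo has an analogue at odd primes. More generally, the degree in which we find a given prime grows with the prime.

\begin{ques}
Is there an integer $k$ such that every prime divides the order of $\Tors H^k(X,\ZZ)$ for some Fano manifold $X$?
\end{ques}

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:Y} describes the topology of $\bY$. In Section \ref{sec:X} we construct $\bX$ in general and compare it with $\bY$. Theorem \ref{thm:three} is proved in Section \ref{sec:three}, and Theorems \ref{thm:main} and \ref{thm:hodge} in Section \ref{sec:chains}.

\subsection{Notation and conventions}

All varieties are complex. A Fano manifold is a smooth connected projective variety with ample anticanonical bundle. The projective bundle $\PP(\mathcal{E})$ parametrizes lines in $\mathcal{E}$. Cohomology has coefficients in $\ZZ$ unless we say otherwise, and functors between derived categories are derived.

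\section{Preliminaries}\label{sec:prelim}

\subsection{Links of complete intersections}

We need one theorem on the topology of singularities.

\begin{theo}[{\cite{Ham71}; see also \cite[Chapter 5]{Loo84}}]\label{thm:hamm}
The link of an isolated complete intersection singularity of complex dimension $r$ is $(r-2)$-connected.
\end{theo}

If an affine variety is weighted homogeneous with positive weights, the complement of its vertex is homotopy equivalent to the link of the vertex.

\subsection{The Atiyah--Hirzebruch obstruction}\label{ssec:AH}

Let $p$ be a prime. The Milnor operation $Q_1$ is a stable operation of degree $2p-1$ on cohomology with coefficients in $\FF_p$, and it is a graded derivation.

\begin{theo}[{\cite{AH62}; see also \cite{Tot97}}]\label{thm:AH}
On a smooth projective variety, $Q_1$ annihilates the reduction modulo $p$ of the class of every algebraic cycle.
\end{theo}

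The Thom space of the universal complex vector bundle of a given rank has no cohomology in odd degree. Hence $Q_1$ annihilates Thom classes of complex vector bundles. It therefore commutes with the Gysin map of a closed embedding of complex manifolds.

\begin{lemm}[\cite{AH62}]\label{lem:AH}
Let $A=(\ZZ/p)^3$. There is a class $\alpha\in H^4(BA)$ of order $p$ whose reduction $\bar\alpha$ satisfies $Q_1\bar\alpha\neq0$ in $H^{2p+3}(BA,\FF_p)$.
\end{lemm}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be a basis of $H^1(BA,\FF_p)$, and let $\eta_i$ be the Bockstein of $\xi_i$. The monomials in the $\xi_i$ and $\eta_i$ which are square-free in the $\xi_i$ form a basis of $H^*(BA,\FF_p)$. We have $Q_1\xi_i=\eta_i^p$ and $Q_1\eta_i=0$. Let $\alpha$ be the integral Bockstein of $\xi_1\xi_2\xi_3$. Then
\[
\bar\alpha=\eta_1\xi_2\xi_3-\xi_1\eta_2\xi_3+\xi_1\xi_2\eta_3,
\]
and the monomial $\eta_1\eta_2^p\xi_3$ has coefficient $1$ in $Q_1\bar\alpha$.
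\end{proof}

\subsection{Addition chains}

The next lemma records the binary method for computing powers (\cite[Section 4.6.3]{Knu97}). Item (2) is what will keep the anticanonical bundle ample.

\begin{lemm}\label{lem:chain}
Let $m\ge2$. There is a set $C(m)\subset\{1,\dots,m\}$ containing $1$ and $m$, and a decomposition $d=d'+d''$ with $d',d''\in C(m)$ for each $d\in C(m)\setminus\{1\}$, with the following properties.
\begin{enumerate}
\item $|C(m)|-1\le 2\log_2m$.
\item Each element occurs at most three times as a summand, counted with multiplicity, and $m$ does not occur as a summand.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $m=2^{e_0}+\dots+2^{e_t}$ with $e_0<\dots<e_t$, and put $\sigma_l=2^{e_0}+\dots+2^{e_l}$. Let $C(m)$ consist of $1,2,4,\dots,2^{e_t}$ and $\sigma_1,\dots,\sigma_t$. Use the decompositions $2^e=2^{e-1}+2^{e-1}$ and $\sigma_l=\sigma_{l-1}+2^{e_l}$. Then $|C(m)|-1=e_t+t\le 2e_t$, which gives (1). A power of two occurs at most twice in decompositions of the first kind and at most once in those of the second. Any other element occurs at most once. This gives (2).
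\end{proof}

\section{Geometry of $\bY$}\label{sec:Y}

Fix positive integers $m_0,\dots,m_s$ such that each $m_i$ divides $m_0$, and put
\[
A=\ZZ/m_1\oplus\dots\oplus\ZZ/m_s .
\]
Let $F_i:V\to V$ be a polynomial map, homogeneous of degree $m_i$, which vanishes only at the origin. It induces a finite flat morphism $[F_i]:\PP\to\PP$. In this section $\bY\subset\PP^{s+1}$ is the fiber product of $[F_0],\dots,[F_s]$. It is finite, flat and surjective over $\PP$, so it has pure dimension $a$.

\begin{prop}\label{prop:approx}
Suppose that $\bY$ is smooth. Then there is an $a$-connected map
\[
\bY\longrightarrow B\Gamma,\qquad \Gamma=\CC^*\times A,
\]
classifying an algebraic principal $\Gamma$-bundle. In particular, for any coefficient group $R$, the map $H^k(B\Gamma,R)\to H^k(\bY,R)$ is bijective for $k<a$ and injective for $k=a$.
\end{prop}

\begin{proof}
Let $\widehat{\bY}\subset V^{s+1}$ be the subscheme defined by
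\begin{equation}\label{eq:cone}
F_0(x_0)=F_1(x_1)=\dots=F_s(x_s).
\end{equation}
If one of the $x_i$ is zero at a point of $\widehat{\bY}$, then all are. Consider the surjective homomorphism
\[
\chi:(\CC^*)^{s+1}\to(\CC^*)^s,\qquad (t_0,\dots,t_s)\mapsto (t_i^{m_i}t_0^{-m_0})_{1\le i\le s}.
\]
The coordinates $t_0$ and $t_it_0^{-m_0/m_i}$ identify $\ker\chi$ with $\CC^*\times\prod_{i\ge1}\mu_{m_i}\cong\Gamma$.

Let $T\subset(V\setminus\{0\})^{s+1}$ be the preimage of $\bY$. It is a principal $(\CC^*)^{s+1}$-bundle over $\bY$. On $T$ we have $F_i(x_i)=\lambda_iF_0(x_0)$ for unique invertible functions $\lambda_i$. The map $\lambda=(\lambda_1,\dots,\lambda_s):T\to(\CC^*)^s$ is equivariant with respect to $\chi$. Therefore the scheme $\lambda^{-1}(1)=\widehat{\bY}\setminus\{0\}$ is a principal $\Gamma$-bundle over $\bY$. In particular it is smooth of dimension $a+1$.

The system \eqref{eq:cone} consists of $s(a+1)$ equations in $(s+1)(a+1)$ variables. So $\widehat{\bY}$ is a complete intersection which is smooth away from the origin. It is weighted homogeneous, with $x_i$ of weight $m_0/m_i$. By Theorem \ref{thm:hamm}, $\widehat{\bY}\setminus\{0\}$ is $(a-1)$-connected. This space is the homotopy fiber of the classifying map $\bY\to B\Gamma$, so that map is $a$-connected.
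\end{proof}

\begin{coro}\label{cor:pic}
Suppose that $\bY$ is smooth and $a\ge3$. Then
\[
\CH^1(\bY)\cong H^2(\bY)\cong\ZZ\oplus A,\qquad H^{2a-1}(\bY)\cong A.
\]
\end{coro}

\begin{proof}
By Proposition \ref{prop:approx}, $\bY$ is connected and $\pi_1(\bY)\cong A$. Poincar\'e duality gives $H^{2a-1}(\bY)\cong H_1(\bY)\cong A$. The group $H^2(\bY)\cong H^2(B\Gamma)$ is the character group of $\Gamma$, which is isomorphic to $\ZZ\oplus A$. Each character defines an algebraic line bundle on $\bY$, so $\Pic(\bY)\to H^2(\bY)$ is surjective. It is injective because $b_1(\bY)=0$.
\end{proof}

\begin{coro}\label{cor:cyclic}
Suppose that $\bY$ is smooth and $A=\ZZ/m$. For $1\le k\le a/2$,
\[
\Tors H^{2k}(\bY)\cong\Tors H^{2a+1-2k}(\bY)\cong(\ZZ/m)^k.
\]
The other cohomology groups of $\bY$ are torsion-free.
\end{coro}

\begin{proof}
For $j\le a$ we have $H_{j-1}(\bY)\cong H_{j-1}(B\Gamma)$. By the universal coefficient theorem, $\Tors H^j(\bY)\cong\Tors H^j(B\Gamma)$ in this range. Now $H^*(B\Gamma)=\ZZ[h,\eta]/(m\eta)$, where $h$ and $\eta$ have degree two. This settles the degrees $j\le a$. The others follow from the duality $\Tors H^j(\bY)\cong\Tors H^{2a+1-j}(\bY)$.
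\end{proof}

\section{Comparison of $\bX$ and $\bY$ via the Cayley trick}\label{sec:X}

\subsection{The incidence variety}

Let $\bB$ be a product of projective spaces. For $1\le j\le g$, fix a line bundle $L_j$, a globally generated line bundle $M_j$, and a nowhere vanishing section $u_j\in V\otimes H^0(\bB,L_j)$. Let
\[
(v_1,\dots,v_g)\in\bigoplus_{j=1}^g V\otimes H^0(\bB,M_j)
\]
be general. The cokernel $\cQ_j$ of $u_j:L_j^{-1}\to V\otimes\cO_{\bB}$ is a vector bundle of rank $a$. Let $\bar v_j$ be the section of $\cQ_j\otimes M_j$ induced by $v_j$.

\begin{defi}\label{def:XY}
Let $\bY\subset\bB$ be the zero scheme of $(\bar v_1,\dots,\bar v_g)$. Let $\bX\subset\bB\times(\PP^*)^g$ be the subscheme of points $(b,z_1,\dots,z_g)$ satisfying the $2g$ equations
\[
z_j(u_j(b))=z_j(v_j(b))=0,\qquad 1\le j\le g.
\]
\end{defi}

Over any subscheme of $\bB$ on which $v_j$ does not vanish, the zero scheme of $\bar v_j$ is the equalizer of the morphisms $[u_j]$ and $[v_j]$ to $\PP$. This is how the fiber products of Section \ref{sec:Y} will appear.

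\begin{prop}\label{prop:fano}
\begin{enumerate}
\item The scheme $\bY$ is empty or smooth of codimension $ga$.
\item The scheme $\bX$ is a smooth connected rational variety of dimension $\dim\bB+g(a-2)$.
\item If $-K_{\bB}-\sum_j(L_j+M_j)$ is ample, then $\bX$ is Fano.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\bigoplus_jV\otimes H^0(M_j)$ generates the bundle $\bigoplus_j\cQ_j\otimes M_j$. So (1) follows from Bertini's theorem.

The equations $z_j(u_j)=0$ define the smooth variety
\[
\bW=\PP(\cQ_1^*)\times_{\bB}\dots\times_{\bB}\PP(\cQ_g^*).
\]
Let $\cO_j(1)$ be the hyperplane bundle of the $j$-th copy of $\PP^*$, and let $\zeta_j$ be its class. On $\bW$ we have the tautological surjection
\begin{equation}\label{eq:taut}
\bigoplus_j\cQ_j\otimes M_j\longrightarrow\bigoplus_j\cO_j(1)\otimes M_j,
\end{equation}
and $\bX$ is the zero scheme of the image of $(\bar v_j)$. As $(v_j)$ varies, these images generate the target. By Bertini's theorem again, $\bX$ is smooth of codimension $g$ in $\bW$.

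Every fiber of the projection $\pi:\bX\to\bB$ is a product of projective spaces of dimension $a-2$ or $a-1$. Hence $\bX$ is connected, and therefore irreducible. Over the dense open set where no $\bar v_j$ vanishes, it is a fiber product of projectivized vector bundles. So it is rational, which proves (2).

By (2), $\bX$ is a complete intersection in $\bB\times(\PP^*)^g$ of divisors of classes $L_j+\zeta_j$ and $M_j+\zeta_j$. By adjunction, $-K_{\bX}$ is the restriction of
\[
-K_{\bB}-\sum_j(L_j+M_j)+(a-1)\sum_j\zeta_j .
\]
Since $a\ge2$, this proves (3).
\end{proof}

\subsection{The correspondence}

Assume that $\bY$ is nonempty, and let $\bE$ be its preimage in $\bW$. Then $\bE\subset\bX$, and we have a diagram
\[
\xymatrix{\bE\ar[r]^{\iota}\ar[d]_q&\bX\ar[d]^{\pi}\\ \bY\ar[r]&\bB.}
\]
The fibers of $q$ are isomorphic to $(\PP^{a-1})^g$. Put $c=g(a-1)$. This is both the relative dimension of $q$ and the codimension of $\iota$, so $\dim\bX=\dim\bY+2c$.

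For $g=1$ the following proposition is contained in \cite{Orl06,Jia23}. The argument is the same for any $g$, and we include it.

\begin{prop}\label{prop:split}
\begin{enumerate}
\item We have $q_*\iota^*\iota_*q^*=(-1)^c\,\mathrm{id}$ on the Chow groups of $\bY$, and on its cohomology with coefficients in $R=\ZZ$ or $\FF_p$. Hence $\iota_*q^*$ defines split injections
\[
\CH^k(\bY)\to\CH^{k+c}(\bX),\qquad H^k(\bY,R)\to H^{k+2c}(\bX,R).
\]
\item The Fourier--Mukai transform $\iota_*q^*:D^b(\bY)\to D^b(\bX)$ is fully faithful.
\end{enumerate}
\end{prop}

\begin{proof}
The normal bundles of $\bE$ and $\bX$ in $\bW$ are the source and the target of \eqref{eq:taut}. Therefore the normal bundle $N$ of $\bE$ in $\bX$ is the kernel of \eqref{eq:taut} on $\bE$. By the Euler sequence, its restriction to a fiber of $q$ is
\begin{equation}\label{eq:normal}
\bigoplus_{j=1}^g\mathrm{pr}_j^*\,\Omega^1_{\PP^{a-1}}(1).
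\end{equation}
The total Chern class of $\Omega^1_{\PP^{a-1}}(1)$ is $(1+\zeta)^{-1}$, where $\zeta$ is the hyperplane class. So its top Chern class has degree $(-1)^{a-1}$, and $q_*c_{\mathrm{top}}(N)=(-1)^c[\bY]$. The self-intersection formula and the projection formula now give
\[
q_*\iota^*\iota_*q^*\gamma=q_*\bigl(c_{\mathrm{top}}(N)\cdot q^*\gamma\bigr)=(-1)^c\gamma .
\]
This proves (1).

The kernel of the functor $\iota^*\iota_*$ has cohomology sheaves $\Delta_*\bigwedge^kN^*$ in degree $-k$. So for $G\in D^b(\bY)$, the cone of the counit $\iota^*\iota_*q^*G\to q^*G$ is an iterated extension of shifts of the objects $q^*G\otimes\bigwedge^kN^*$ with $k\ge1$. The bundles $\Omega^l_{\PP^{a-1}}(l)$ with $1\le l\le a-1$ have no cohomology. By \eqref{eq:normal} and the K\"unneth formula, $q_*\bigwedge^kN=0$ for $k\ge1$. Thus for $G'\in D^b(\bY)$ and $k\ge1$,
\[
\Hom\Bigl(q^*G\otimes{\textstyle\bigwedge^k}N^*,q^*G'\Bigr)=\Hom\Bigl(G,G'\otimes q_*{\textstyle\bigwedge^k}N\Bigr)=0 .
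\]
It follows that
\[
\Hom(\iota_*q^*G,\iota_*q^*G')=\Hom(q^*G,q^*G')=\Hom(G,G'),
\]
which proves (2).
\end{proof}

\section{Fano manifolds of Picard number three}\label{sec:three}

We first treat the case of a single pair $(u,v)$, which needs no addition chains.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take $\bB=\PP\times\PP$, $g=1$, $L_1=\cO(m,0)$ and $M_1=\cO(0,m)$. The two equations of $\bX_{m,a}$ have the form
\[
z(F_0(x_0))=z(F_1(x_1))=0,
\]
where $F_0,F_1:V\to V$ are general maps of degree $m$. Both vanish only at the origin. So $\bX=\bX_{m,a}$ is the variety of Definition \ref{def:XY} for $u_1=F_0$ and $v_1=F_1$, and $\bY$ is the fiber product of $[F_0]$ and $[F_1]$. The bundle
\[
-K_{\bB}-L_1-M_1=\cO(a+1-m,\,a+1-m)
\]
is ample. By Proposition \ref{prop:fano}, $\bY$ is smooth and $\bX$ is a rational Fano manifold of dimension $3a-2$.

The fibers of $\pi$ are linear spaces, of dimension $a-1$ over $\bY$ and $a-2$ elsewhere. By proper base change, the classes $1,\zeta_1,\dots,\zeta_1^{a-2}$ define an isomorphism
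\[
\bigoplus_{i=0}^{a-2}\ZZ_{\bB}[-2i]\cong\tau_{\le 2a-4}R\pi_*\ZZ .
\]
The only other cohomology sheaf of $R\pi_*\ZZ$ is $R^{2a-2}\pi_*\ZZ$, which is the constant sheaf $R^{2a-2}q_*\ZZ$ on $\bY$. We obtain a long exact sequence
\[
\cdots\to\bigoplus_{i=0}^{a-2}H^{j-2i}(\bB)\to H^j(\bX)\xrightarrow{\ q_*\iota^*\ }H^{j-2a+2}(\bY)\to\cdots .
\]
By Proposition \ref{prop:split}, the map $q_*\iota^*$ is split surjective for every $j$. Hence
\[
H^j(\bX)\cong H^{j-2a+2}(\bY)\oplus\bigoplus_{i=0}^{a-2}H^{j-2i}(\bB).
\]
For $a\ge3$ this gives $\Pic(\bX)=H^2(\bX)\cong\ZZ^3$. Since $H^*(\bB)$ is torsion-free, the assertion about torsion follows from Corollary \ref{cor:cyclic}.
\end{proof}

\section{Fano manifolds of small dimension via addition chains}\label{sec:chains}

Theorems \ref{thm:main} and \ref{thm:hodge} are both consequences of the next result.

\begin{theo}\label{thm:host}
Let $A$ be a nonzero finite abelian group and let $a\ge4$. The data in Definition \ref{def:XY} can be chosen, with $\bB=\PP^{g+1}$ the product of $g+1$ copies of $\PP$ and $g\le5\log_2|A|$, so that the following hold.
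\begin{enumerate}
\item The variety $\bY$ is a smooth fiber product as in Section \ref{sec:Y}, with group $A$.
\item The variety $\bX$ is a rational Fano manifold of dimension $a+2g(a-1)$. It is a Fano host of $\bY$.
\end{enumerate}
\end{theo}

\subsection{The construction}

Write $A=\ZZ/m_1\oplus\dots\oplus\ZZ/m_s$, where $2\le m_1$ and $m_1\mid m_2\mid\dots\mid m_s$. Put $m_0=m_s$. With the chains of Lemma \ref{lem:chain}, let
\[
I=\{(i,d)\;:\;0\le i\le s,\ d\in C(m_i)\},\qquad \bB=\prod_{(i,d)\in I}\PP .
\]
Let $H_{i,d}$ be the hyperplane bundle of the factor $(i,d)$, and let $x_{i,d}\in V\otimes H^0(\bB,H_{i,d})$ be its tautological section. This section vanishes nowhere. We use pairs $(u,v)$ of two kinds.
\begin{itemize}
\item \emph{Addition pairs.} For $(i,d)\in I$ with $d=d'+d''$, put
\[
L=H_{i,d},\qquad u=x_{i,d},\qquad M=H_{i,d'}+H_{i,d''}.
\]
Then $v=b_{i,d}(x_{i,d'},x_{i,d''})$ for a general bilinear map $b_{i,d}:V\times V\to V$.
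\item \emph{Linking pairs.} For $1\le i\le s$, put
\[
L=H_{i,m_i},\qquad u=x_{i,m_i},\qquad M=H_{i-1,m_{i-1}}.
\]
Then $v=T_i(x_{i-1,m_{i-1}})$ for a general $T_i\in\mathrm{GL}(V)$.
\end{itemize}
The number of pairs is
\[
g=\sum_{i=0}^s\bigl(|C(m_i)|-1\bigr)+s=|I|-1 .
\]
Since $m_0\le|A|$ and $s\le\log_2|A|$, Lemma \ref{lem:chain} gives
\[
g\le 2\log_2m_0+2\log_2|A|+s\le5\log_2|A| .
\]

\begin{proof}[Proof of Theorem \ref{thm:host}]
\textsf{Step 1.} The addition pairs define finite maps of degrees $m_i$.

\smallskip
Define maps $\Phi_{i,d}:V\to V$, homogeneous of degree $d$, by
\[
\Phi_{i,1}(x)=x,\qquad \Phi_{i,d}(x)=b_{i,d}\bigl(\Phi_{i,d'}(x),\Phi_{i,d''}(x)\bigr).
\]
We claim that, for general $(b_{i,d})$, each $\Phi_{i,d}$ vanishes only at the origin. The condition is open, so it suffices to find one such choice. We make it by induction on $d$. If the claim holds for $d'$ and $d''$, then $(\Phi_{i,d'},\Phi_{i,d''})$ defines a morphism $\PP\to\PP\times\PP$. The pullbacks of bilinear forms are a base-point-free linear system on $\PP$. As $\dim\PP=a$, a general set of $a+1$ members has no common zero. We take the corresponding bilinear forms as the components of $b_{i,d}$.

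\medskip
\textsf{Step 2.} The scheme $\bY$ is a smooth fiber product.

\smallskip
Impose the equations $\bar v=0$ of the addition pairs in order of increasing $d$. By Step 1, at each stage $v$ does not vanish on the scheme defined by the earlier equations. So the new equation cuts out the graph $[x_{i,d}]=[\Phi_{i,d}(x_{i,1})]$, as a scheme. Thus the addition pairs together define a subscheme of $\bB$ which projects isomorphically onto the product of the $s+1$ factors $(i,1)$. On it, the linking pairs impose
\[
[\Phi_{i,m_i}(x_{i,1})]=[T_i\,\Phi_{i-1,m_{i-1}}(x_{i-1,1})],\qquad 1\le i\le s .
\]
Put $F_0=\Phi_{0,m_0}$ and $F_i=(T_i\cdots T_1)^{-1}\Phi_{i,m_i}$. Then $\bY$ is the fiber product of $[F_0],\dots,[F_s]$. In particular it is nonempty, and it is smooth by Proposition \ref{prop:fano}. This proves (1).

\medskip
\textsf{Step 3.} The variety $\bX$ is Fano.

\smallskip
We bound the coefficient of $H_{i,d}$ in $\sum_j(L_j+M_j)$. Suppose that $d\ne m_i$. Then $H_{i,d}$ occurs at most once among the $L_j$, and by Lemma \ref{lem:chain} at most three times among the $M_j$. Suppose that $d=m_i$. Then $H_{i,d}$ occurs once in an addition pair and at most twice in linking pairs. In both cases the coefficient is at most $4$. So every coefficient of $-K_{\bB}-\sum_j(L_j+M_j)$ is at least $a+1-4\ge1$.

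By Proposition \ref{prop:fano}, $\bX$ is a rational Fano manifold of dimension
\[
a(g+1)+g(a-2)=a+2g(a-1).
\]
It is a Fano host of $\bY$ by Proposition \ref{prop:split}.
\end{proof}

\subsection{Prescribed torsion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:host} with $a=4$. Then $\bX$ is a complete intersection in a product of $2g+1$ copies of $\PP^4$. We have $c=3g$ and
\[
n=\dim\bX=4+2c\le4+30\log_2|A| .
\]
By Corollary \ref{cor:pic}, $A$ is a direct summand of $H^2(\bY)$, of $H^7(\bY)$ and of $\CH^1(\bY)$. By Proposition \ref{prop:split}, these groups are direct summands of
\[
H^{2c+2}(\bX)=H^{n-2}(\bX),\quad H^{2c+7}(\bX)=H^{n+3}(\bX),\quad \CH^{c+1}(\bX)=\CH^{n/2-1}(\bX),
\]
respectively.
\end{proof}

\subsection{Non-algebraic classes}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Apply Theorem \ref{thm:host} with $A=(\ZZ/p)^3$ and $a=2p+3$. Let $\gamma\in H^4(\bY)$ be the pullback of the class $\alpha$ of Lemma \ref{lem:AH} along $\bY\to B\Gamma\to BA$. The second map has a section. By Proposition \ref{prop:approx}, pullback along the first is injective on $H^{2p+3}(-,\FF_p)$. Hence $Q_1\bar\gamma\ne0$.

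Put $\delta=\iota_*q^*\gamma\in H^{2c+4}(\bX)$. By Proposition \ref{prop:split} it has order $p$. The operation $Q_1$ commutes with $q^*$, and with $\iota_*$ by Section \ref{ssec:AH}. Using Proposition \ref{prop:split} with coefficients in $\FF_p$, we obtain
\[
Q_1\bar\delta=\iota_*q^*Q_1\bar\gamma\neq0 .
\]
By Theorem \ref{thm:AH}, the class $\delta$ is not algebraic. The condition $Q_1\bar\delta\ne0$ is preserved by homeomorphisms, which proves the last assertion.
\end{proof}

\begin{thebibliography}{KKLL17}

\bibitem[AM72]{AM72}
M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[AH62]{AH62}
M.~F. Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem[FL81]{FL81}
W.~Fulton and R.~Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92.

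\bibitem[Ham71]{Ham71}
H.~Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

\bibitem[Jia23]{Jia23}
Q.~Jiang, \emph{On the Chow theory of projectivizations}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem[JL22]{JL22}
Q.~Jiang and N.~C. Leung, \emph{Derived category of projectivizations and flops}, Adv. Math. \textbf{396} (2022).

\bibitem[KKLL17]{KKLL17}
Y.-H. Kiem, I.-K. Kim, H.~Lee and K.-S. Lee, \emph{All complete intersection varieties are Fano visitors}, Adv. Math. \textbf{311} (2017), 649--661.

\bibitem[KL15]{KL15}
Y.-H. Kiem and K.-S. Lee, \emph{Fano visitors, Fano varieties and orbifold Fano hosts}, arXiv:1504.07810.

\bibitem[Knu97]{Knu97}
D.~E. Knuth, \emph{The art of computer programming, Vol.~2}, third edition, Addison-Wesley, 1997.

\bibitem[KMM92]{KMM92}
J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

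\bibitem[Kuz19]{Kuz19}
A.~Kuznetsov, \emph{Embedding derived categories of Enriques surfaces in derived categories of Fano varieties}, Izv. Math. \textbf{83} (2019), 534--539.

\bibitem[Loo84]{Loo84}
E.~Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. \textbf{77}, Cambridge University Press, 1984.

\bibitem[Orl06]{Orl06}
D.~Orlov, \emph{Triangulated categories of singularities, and equivalences between Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006), 1827--1840.

\bibitem[OR23]{OR23}
J.~C. Ottem and J.~V. Rennemo, \emph{Fano varieties with torsion in the third cohomology group}, with an appendix by J.~Koll\'ar, arXiv:2309.10793.

\bibitem[Ser58]{Ser58}
J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[Tot97]{Tot97}
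B.~Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. \textbf{10} (1997), 467--493.

\bibitem[Tuf26]{Tuf26}
F.~Tufo, \emph{On the Fano dimension of an Enriques surface}, arXiv:2602.03385.

\end{thebibliography}

\end{document}
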